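\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\sG}{\mathsf G}\newcommand{\sL}{\mathsf L}\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}\newcommand{\sU}{\mathsf U}\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}\newcommand{\sJ}{\mathsf J}\newcommand{\sA}{\mathsf A}
\newcommand{\fa}{\mathfrak a}\newcommand{\OK}{\mathcal O}\newcommand{\eps}{\varepsilon}
\newcommand{\tpi}{\tilde\pi}\newcommand{\tTh}{\widetilde\Theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\BC}{BC}\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\gen}{gen}\DeclareMathOperator{\sph}{sph}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
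\numberwithin{equation}{section}

\title{Depth-zero base change for unramified reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an unramified reductive group over a $p$-adic field $F$, with $p$ greater than its Coxeter number. For every cyclic extension $E/F$ of degree prime to $p$, we construct base change for all generic depth-zero representations of $G(F)$. We describe it in terms of types and show that it is characterized by Shintani's character identity. The degree may divide the order of the Weyl group, and neither the representation nor its lift need be supercuspidal.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a cyclic extension of $p$-adic fields, $\eps$ a generator of its Galois group, and $G$ a quasi-split reductive $F$-group. Base change should attach to a tempered $L$-packet of $G(F)$, with stable character $\Theta$, a packet of $G(E)$ whose $\eps$-twisted character is $\Theta\circ N$, where $N$ is the norm. This is known for $\mathrm{GL}(n)$ \cite{AC} and for quadratic base change of unitary groups \cite{Ro,Mok}. In general $\Theta\circ N$ is a finite linear combination of twisted characters \cite{MW}, but that theorem identifies neither the representations nor their coefficients.

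Adler and Lansky computed the lifting in depth zero for $U(2,1)$ \cite{AL1,AL2}. They conjectured that for any $G$ and any tame cyclic $E/F$, it is compatible with a lifting of Lusztig series of the reductive quotients of parahoric subgroups. Their conjecture assumes that base change exists, and it predicts only a series for the lift. For generic representations of unramified groups, we prove existence and determine the lift exactly.

To state the result, let $G$ be unramified. Fix a hyperspecial point $x$, with reductive quotient $\sG$ over the residue field $k$ of $F$. Fix also a nondegenerate character $\psi$ of a maximal unipotent subgroup $\sU(k)$, and let $\Gamma=\ind_{\sU(k)}^{\sG(k)}\psi$. Call an irreducible representation $\pi$ of $G(F)$ \emph{generic} if its space of $G(F)_{x+}$-fixed vectors has a constituent in common with $\Gamma$. These are the depth-zero representations that are generic in the usual sense for the corresponding Whittaker datum (see \cite{BM,DR}), though we use only the definition just given.

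Over $E$ we use the character $\psi\circ\tr_{k_E/k}$. If $\tpi$ is generic and $\eps$-invariant, we let $\eps$ act on $\tpi$ so as to fix the line of eigenvectors for this character. This normalizes the twisted character of $\tpi$. We write $m(\pi,\Theta)$ for the coefficient of $\pi$ in a virtual character $\Theta$, and likewise in the twisted case.

\begin{thm}\label{thm:main}
Suppose that $G$ is unramified and that $p$ exceeds its Coxeter number. Let $E/F$ be cyclic of degree prime to $p$, and let $\eps$ be a generator inducing Frobenius on $k_E$. There is a unique map $\BC$ from generic representations of $G(F)$ to $\eps$-invariant generic representations of $G(E)$ such that
\begin{equation}\label{eq:main}
m(\tpi,\Theta\circ N)=\sum_{\BC(\pi)=\tpi}m(\pi,\Theta)
\end{equation}
for every stable virtual character $\Theta$ of $G(F)$ and every $\eps$-invariant generic $\tpi$. On cuspidal supports, $\BC$ commutes with parabolic induction. It takes twisting by a depth-zero character $\chi$ to twisting by $\chi\circ N$.
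\end{thm}

Suppose, for example, that $\Theta$ is the stable character of a packet in which $\pi$ is the only generic member and has coefficient one. Then $\BC(\pi)$ is the only generic depth-zero representation in $\Theta\circ N$, and it too has coefficient one. The map is written down in \S\ref{sec:explicit}. On Lusztig series it is the lifting of \cite{AL2,AL3}, as Adler and Lansky predict. The remaining data are a sign character and the centroid of an alcove. (For nontempered $\pi$, our map selects a generic constituent rather than a Langlands quotient.)

The following consequences do not refer to any theory of $L$-packets.

\begin{cor}\label{cor:disc}
The map $\BC$ preserves temperedness. Suppose that $G$ is semisimple and that $\tpi$ is an $\eps$-invariant generic discrete series representation. Then a twisted pseudo-coefficient of $\tpi$ matches the sum of pseudo-coefficients of the generic discrete series representations $\pi$ with $\BC(\pi)=\tpi$. Such a $\pi$ exists if and only if the twisted pseudo-coefficient has a nonzero stable orbital integral.
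\end{cor}

Here two functions \emph{match} if their stable orbital integrals correspond under the norm. Orbital integrals of pseudo-coefficients are character values, so this is Shintani's identity for stably averaged characters on the elliptic set. Next let $\gamma$ and $\tilde\gamma$ be the idempotents obtained by inflating $\psi$ and $\psi\circ\tr$ to pro-$p$ Iwahori subgroups.

\begin{cor}\label{cor:fl}
For each element $\tilde z$ of the Bernstein center of $G(E)$, there is an element $z$ of that of $G(F)$ with $z(\pi)=\tilde z(\BC(\pi))$ for all generic $\pi$. The functions $\tilde z*\tilde\gamma$ and $z*\gamma$ match.
\end{cor}

We note what is not proved. We do not treat ramified groups, such as the one in \cite{AL2}. We do not identify the nongeneric members of a lifted packet, nor do we show that $\Theta\circ N$ has no constituents of positive depth when $\Theta$ has none. The bound on $p$ is needed mainly in order to apply a theorem of Kazhdan and Varshavsky \cite{KV}.

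The closest earlier results are of two kinds. Haines \cite{Ha}, Li \cite{Li} and Jiang \cite{Ji} prove fundamental lemmas for centers of principal series blocks, for unramified $E/F$. Cotner and Feng \cite{CF} construct lifts of tame supercuspidal representations and compare Fargues--Scholze parameters. They do so in large prime degree, and modulo the degree for certain toral representations. Theorem \ref{thm:main} is a character identity, and it includes the degrees in which a supercuspidal representation lifts to an induced one.

Several of our tools are borrowed. The use of Lang's theorem on parahoric subgroups is due to Kottwitz \cite{K2}. The descent to Green functions follows \cite{KV}. Our comparison of generic and spherical coefficients is in the spirit of Clozel's use of compact traces \cite{Cl}. The point count in Proposition \ref{prop:sign} adapts the regular elements of Brou\'e and Michel \cite{BrM}.

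The paper is organized as follows. We collect notation and known facts in \S\ref{sec:notation}. In \S\ref{sec:liftings} we study Shintani lifting for finite groups and compute the sign of a twisted intertwining operator. In \S\ref{sec:generic} we locate the elliptic characters in a generic Bernstein component. We define $\BC$ in \S\ref{sec:explicit}, and prove the theorem and its corollaries in \S\ref{sec:proof}.

\section{General notation and facts}\label{sec:notation}

We keep the hypotheses of Theorem \ref{thm:main}. Until \S\ref{sub:center} we also assume that $G$ has connected center; the same then holds for its Levi subgroups. Let $e$ and $f$ be the ramification and residue degrees of $E/F$. Choose uniformizers such that $\varpi_E^e/\varpi_F$ is a root of unity of order prime to $p$.

For a reductive group $H$, let $A_H$ be its maximal split central torus, and put $\fa_H=X_*(A_H)\otimes\mathbb R$. The symbols $A_G$ and $\fa_G$ always refer to the field $F$. Sans-serif letters denote reductive quotients, and $\sgn(\sH)=(-1)^{\operatorname{rank}_k\sH}$. A maximal torus \emph{passes through} a point $y$ if it is unramified and its building contains $y$. Standard Levi subgroups are taken with respect to a Borel pair through $x$.

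Virtual characters have complex coefficients, and twisted characters are functions on $G(E)\eps$. We write $\Theta_\xi$ for the part of $\Theta$ with cuspidal support $\xi$. We write $\Theta^y$ for the character of the $G(F)_{y+}$-fixed vectors, which is the average of $\Theta$ over cosets of $G(F)_{y+}$. The same notation applies to twisted characters, on a coset $G(E)_yg$ with $g\in G(E)\eps$ normalizing $G(E)_y$. Inner products on finite cosets use the probability measure.

Let $c\colon G\to\mathfrak c_G$ be the adjoint quotient. A stable $\Theta$ is a function of $c(\gamma)$ on the strongly regular set, and we regard it as a function on $\mathfrak c_G(F)$. By definition,
\[
(\Theta\circ N)(\delta\eps)=\Theta\bigl(c(\delta\,\eps(\delta)\cdots\eps^{ef-1}(\delta))\bigr).
\]
We use the following facts.
\begin{enumerate}[(F1)]
\item Normalized parabolic induction $\ind_M$ and Jacquet restriction $\res_M$ preserve stability and commute with $\Theta\mapsto\Theta\circ N$. This follows from the character formulas of van Dijk and Casselman and their twisted forms \cite{HL}.
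\item The space of \emph{elliptic} characters, ordinary or twisted, is spanned by traces of normalized intertwining operators on representations $\ind_M\sigma$ of the following kind \cite{A1,Wa}. The representation $\sigma$ is in the discrete series, Harish-Chandra's $\mu$-function does not vanish at $\sigma$, and $(M,\sigma)$ is normalized by an element $g$ with $\fa_M^g=\fa_G$. In the twisted case $M$ and $\fa_M$ are taken over $E$, and $g\in G(E)\eps$. No nonzero elliptic character is a combination of properly induced tempered characters.
\item A stable character with a central character is a sum of an unramified twist of a stable elliptic character and of characters induced from stable characters of proper Levi subgroups. Indeed, the elliptic part is stable by \cite[Theorem 6.1]{A2}. The remainder $\Theta'$ is a combination of the characters $\ind_M\res_M\Theta'$ with $M\neq G$, by \cite[\S5]{BDK}.
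\item If $\Theta$ is stable and elliptic, then $\Theta\circ N$ is an elliptic twisted character \cite[Chapter XI]{MW}.
\end{enumerate}

Let $s$ be a geometric conjugacy class of pairs $(\sT,\theta)$ in $\sG$. Let $\Phi_s$ be the set of roots whose coroots are orthogonal to $\theta$. Since the center is connected, the stabilizer of $\theta$ in the Weyl group is the Weyl group $W_s$ of $\Phi_s$. Put
\[
\Delta_s=|W_s|^{-1}\sum_{w\in W_s}R_{\sT_w}^{\sG}\theta .
\]
Up to sign, this is the irreducible semisimple character $\chi_s$ in the series $s$. The same formula defines $\Delta_{s,y}=\pm\chi_{s,y}$ on $\sG_y(k)$ whenever $T$ passes through $y$ and $\Phi_s$ consists of roots of $\sG_y$. Alvis--Curtis duality gives
\begin{equation}\label{eq:dual}
\sum_M(-1)^{a(M)}R_{\sM}^{\sG}\Gamma_{\sM}=\sum_s\Delta_s ,
\end{equation}
where $M$ runs over the standard Levi subgroups and $a(M)$ is the semisimple $F$-rank. See \cite[\S10]{DL} and \cite{DM1}.

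Now let $J$ be a reductive $F$-group with Coxeter number less than $p$, and $T$ a maximal torus through $y$. On the topologically unipotent elements of $J(F)_y$, define the measure
\[
q_{T,y}=|\sT(k)|\,Q_{\sT}^{\sJ_y}(\bar u)\,du .
\]
Here $Q$ is the Green function, and $du$ gives $J(F)_y$ volume one.

\begin{lem}\label{lem:green}
The image of $q_{T,y}$ in $\mathfrak c_J(F)$ is unchanged if $J$ is replaced by an inner form, $T$ by a stably conjugate torus, and $y$ by any point through which that torus passes. Moreover, $q_{T,y}$ is invariant under $u\mapsto u^m$ for $m$ prime to $p$.
\end{lem}

\begin{proof}
The main theorem of \cite{KV}, applied to the quasi-split inner form, says that Deligne--Lusztig functions attached to stably conjugate pairs $(T,\theta)$ have the same stable orbital integrals. Average over $\theta$ and use the Weyl integration formula. For the last claim, the $m$th power map permutes the $p$-elements of each finite quotient of $J(F)_y$. It preserves $Q$, which is the restriction of a rational-valued virtual character.
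\end{proof}

Let $P$ be a pro-$p$ group and $t$ an automorphism of finite order prime to $p$. The map $P\times P^t\to P$ given by $(z,u)\mapsto zu\,t(z)^{-1}$ takes Haar measure to Haar measure. Thus, if $u$ is a topologically unipotent element that commutes with $t$ and normalizes $P$, an invariant function has the same average over $utP$ as over $utP^t$.

Combine this with the character formula for Lusztig restriction \cite[12.2]{DM1}. For $t\in T(F)$ of finite order prime to $p$, and $J=C_G(t)^\circ$, we obtain
\begin{equation}\label{eq:descent}
({}^*R_{\sT}^{\sG_y}\Theta^y)(t)=\int_{J(F)}\Theta(tu)\,dq_{T,y}(u).
\end{equation}
By Lemma \ref{lem:green}, \emph{if $\Theta$ is stable, then $\ip{\Theta^y}{R_{\sT}^{\sG_y}\theta}$ depends only on the stable class of $(T,\theta)$.}

\section{Liftings}\label{sec:liftings}

\subsection{Norm mappings for finite groups}\label{sub:norm}
Let $\sH$ be a connected algebraic group over $\bar k$ with commuting Frobenius maps $\phi$ and $\phi_1$, for $k$ and $k_E$ respectively. Put $h=\phi^f\phi_1^{-1}$. For $\delta\in\sH^{\phi_1}$, choose $b\in\sH$ with $b^{-1}(\delta\phi)b=\phi$, and set
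\[
\Sh(\delta\phi)=b^{-1}(\delta\phi)^f\phi_1^{-1}b\in\sH^\phi h .
\]
By Lang's theorem, each side classifies the same commuting pairs. So $\Sh$ is a bijection on conjugacy classes that preserves centralizers, and pullback $\Sh^*$ of class functions is an isometry. It commutes with inflation, and with induction from connected subgroups stable under $\phi$ and $\phi_1$.

Take $\sH=\sG$ and $h=1$. Then $\Sh^*\Gamma$ is the twisted character of $\ind(\psi\circ\tr)$. A class $r$ for $\sG(k)$ gives a class $\tilde r$ for $\sG(k_E)$, by composition with the norm. The next lemma goes back to Gyoja \cite{Gy} (see also \cite{Di}). We include a proof under our hypotheses.

\begin{lem}\label{lem:ss}
The function $\Sh^*\Delta_r$ is a scalar multiple of the twisted character of $\chi_{\tilde r}$.
\end{lem}

\begin{proof}
We use Deligne--Lusztig theory for the disconnected group $R_{k_E/k}\sG\rtimes\langle\phi\rangle$, as in \cite[\S\S2--3]{DM2}. Let $\varphi$ be a class function on $\sG(k)$, and let $t\in\sT(k_E)$ have norm $t_1\in\sT(k)$. The twisted Lusztig restriction of $\Sh^*\varphi$ at $t\phi$ is the sum of $\Sh^*\varphi(ut\phi)$ against the normalized Green function of $\sT$ in the connected centralizer of $t\phi$.

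Choose $b\in\sT$ with $b^{-1}(t\phi)b=\phi$. Conjugation by $b$ identifies this centralizer with $C_{\sG}(t_1)^\circ$, say by $u\mapsto u'$. Since $p$ is good, $u'$ lies in its own connected centralizer in $C_{\sG}(t_1)^\circ$. Applying Lang's theorem there gives $\Sh(ut\phi)=t_1u'^f$. As $p\nmid f$, the restriction therefore equals $({}^*R_{\sT}\varphi)(t_1)$.

By adjunction, $\Sh^*R_{\sT}\theta$ is the twisted Deligne--Lusztig character of the lift of $\theta$. Hence $\Sh^*\Delta_r$ involves only the series $\tilde r$. By \eqref{eq:dual}, the sum $\sum_r\Sh^*\Delta_r$ is the twisted dual of the Gelfand--Graev character, so it involves only semisimple characters. Each series contains just one of these.
\end{proof}

\subsection{Lifting of induced representations}\label{sub:sign}
Now let $\sH$ be reductive. Let $\sA$ be a $\phi$-stable torus, and put $\sL=C_{\sH}(\sA)$ and $\fa=X_*(\sA)\otimes\mathbb R$. We make the following assumptions.
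\begin{itemize}
\item The torus $\sA$ splits over $k_E$, and $\fa^\phi$ is central in $\sH$.
\item The automorphism $h$ is algebraic and is trivial on $\sL$.
\item The group $\sL$ has connected center. We are given a class $r$ of pairs $(\sT,\theta)$ in $\sL$ such that the stabilizer of $\theta$ in the Weyl group of $\sH$ is $W_r\subset W(\sL)$.
\end{itemize}
Then $h$ lies in the center $\mathsf S$ of the image of $\sL$ in $\sH_{\rm ad}$. So Deligne--Lusztig theory on the coset $\sH^\phi h$ is that of the connected group $\sH\rtimes\mathsf S$. Extend characters of $\sL^\phi$ trivially to $\mathsf S^\phi$, and put
\[
\Delta_{r,h}=R_{\sL h}^{\sH h}\Delta^{\sL}_r=|W_r|^{-1}\sum_{w\in W_r}R_{\sT_wh}^{\sH h}\theta .
\]
By our assumption on $\theta$, Lusztig induction from $\sL$ preserves irreducibility up to sign in this series, over both $k$ and $k_E$. In particular $\Delta_{r,h}$ has norm one.

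Choose a chain of rational $\phi$-stable subspaces
\begin{equation}\label{eq:chain}
\fa=\fa_0\supset\fa_1\supset\dots\supset\fa_m=\fa^\phi
\end{equation}
with quotients irreducible over $\mathbb Q$. Let $d_i>1$ be the order of $\phi$ on $\fa_{i-1}/\fa_i$, and let $\sL_i$ be the centralizer of $\fa_i$. The orthogonal complement of $\fa_i$ in $\fa_{i-1}$ contains a plane that $\phi$ rotates through $2\pi/d_i$ (a line, if $d_i=2$). By Galois conjugation, no root of $\sL_i$ outside $\sL_{i-1}$ vanishes on this plane. A general unit vector $v_i$ in it therefore defines a parabolic subgroup of $\sL_i$ with Levi factor $\sL_{i-1}$. Let $\sP=\sL\sU_{\sP}$ be the parabolic subgroup of $\sH$ obtained by composing these, and put
\[
\eta(\sH)=\prod_{i=1}^m\bigl(\sgn(\sL_i)\sgn(\sL_{i-1})\bigr)^{f/d_i}.
\]

Let $\rho_{\sL}$ be the semisimple representation of $\sL^{\phi_1}$ in the series $\tilde r$. By Lemma \ref{lem:ss}, it carries an operator $\Phi_{\sL}$ implementing $\phi$ whose twisted character is $\Sh^*\Delta_r^{\sL}$. The representation $\rho=R_{\sL}^{\sH}\rho_{\sL}$ of $\sH^{\phi_1}$ is irreducible. Let $B\cong\rho_{\sL}$ be the $\rho_{\sL}$-isotypic part of its $\sU_{\sP}$-invariants, and let $p_B$ be the orthogonal projection onto $B$.

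\begin{prop}\label{prop:sign}
Let $\Phi$ be a unitary operator on $\rho$ implementing $\phi$, and write $p_B\Phi|_B=\beta\,\Phi_{\sL}$. Then $\beta\ne0$, and for $\delta\in\sH^{\phi_1}$,
\[
\tr(\delta\Phi)=\eta(\sH)\,\frac{\beta}{|\beta|}\,\Delta_{r,h}(\Sh(\delta\phi)).
\]
\end{prop}

\begin{proof}
Consider the Deligne--Lusztig varieties
\[
X=\{z\sP: z^{-1}\phi(z)\in\sP\phi(\sP)\},\qquad Y=\{z\sU_{\sP}:z^{-1}\phi(z)\in\sU_{\sP}\phi(\sU_{\sP})\}.
\]
The map $Y\to X$ is an $\sL^\phi$-torsor. By \cite[Theorem 11.8]{BR}, the module $H^*_c(Y)\otimes_{\sL^\phi}\chi_r^{\sL}$ is irreducible and is concentrated in degree $\dim X$. Hence $\phi^f$ acts on it by a scalar $\nu$.

We claim that $\nu\in\eta(\sH)\mathbb R_{>0}$. Transitivity of the varieties $Y$ is $\phi^f$-equivariant, so we may treat one step of the chain at a time, say with data $d$ and $v$. Then $\phi^d$ acts on $Y$, and we must show that its eigenvalue has sign $\sgn(\sH)\sgn(\sL)=(-1)^{\dim X}$. By the Lefschetz formula, it suffices to show that each $\phi^d$-fixed point $z\sP$ of $X$ has a representative $z\in\sH^\phi$. For then every local term is $\chi_r^{\sL}(1)>0$.

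We work in the spherical building of $\sH$, a $\mathrm{CAT}(1)$ space on which $\phi$ acts isometrically. Put $v'=zv$. Then $\phi^dv'=v'$, and each pair $(\phi^jv',\phi^{j+1}v')$ is conjugate to $(\phi^jv,\phi^{j+1}v)$. If $d=2$, then $\phi v'$ is an antipode of $v'$. If $d>2$, join consecutive points $\phi^jv'$ by geodesics. Near $v'$ the resulting closed path lies in the facet of $v'$. There it coincides with the translate by $z$ of the circle through the points $\phi^jv$. The path is thus a local geodesic of length $2\pi$, and so consists of two geodesics from $v'$ to an antipode.

In either case, change $z$ within $z\sP$ so that this antipode is $z(-v)$. A geodesic between antipodes is determined by its initial direction, so when $d>2$ the whole path is the translate of the circle by $z$. It follows that $z^{-1}\phi(z)$ fixes $v$ and $-v$, and so lies in $\sL$. Lang's theorem for $\sL$ proves the claim.

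Now $\rho$ is the orthogonal sum of the spaces $zB$, for $z\in\sH^{\phi_1}/\sP^{\phi_1}$. Therefore
\[
\tr(\delta\Phi)=\sum_z\tr\bigl(p_B\,z^{-1}\delta\phi(z)\,\Phi\,|\,B\bigr).
\]
The function $w\mapsto p_Bw|_{\Phi B}$ corresponds to an intertwining operator between the representations induced from $\rho_{\sL}$ through $\phi(\sP)$ and through $\sP$. Such operators form a line, which contains the operator supported on $\sP\phi(\sP)$. So only those $z$ contribute for which $z^{-1}\delta\phi(z)\in\sU_{\sP}\,l\,\phi(\sU_{\sP})$ with $l\in\sL^{\phi_1}$. Such a $z$ contributes $\beta\Delta_r^{\sL}(\Sh(l\phi))$.

Take $b$ as in \S\ref{sub:norm}, and write $\Sh(\delta\phi)=\delta'h$. Then $b^{-1}\phi_1b=(\delta'h)^{-1}\phi^f$. The map $z\mapsto b^{-1}z$ identifies the contributing cosets with the fixed points of this endomorphism on $X$. On the fiber of $Y$ over such a point, the endomorphism acts through the class of $\Sh(l\phi)^{-1}$. The Lefschetz formula gives $\tr(\delta\Phi)=\beta\nu\,\Delta_{r,h}(\delta'h)$. Both class functions have norm one, so $|\beta\nu|=1$.
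\end{proof}

\section{Description of generic depth-zero representations}\label{sec:generic}

Apart from Proposition \ref{prop:stable}, this section applies equally over $F$ and over $E$.

\subsection{Bernstein components}
Given a class $s$, choose $(T,\theta)$ in it, with $T$ through $x$, such that Frobenius preserves a positive system in $\Phi_s$. Let $H$ be the unramified group with maximally split torus $T$ and roots $\Phi_s$. Its apartment is the building of $T$, and $W_s(F)$ will denote its relative Weyl group.

Put $M=C_G(A_T)$. Then $\bar\sigma=\pm R_{\sT}^{\sM}\theta$ is irreducible and cuspidal. Let $X_s$ be the set of supercuspidal representations of $M(F)$ containing $\bar\sigma$. They are distinguished by their central characters on $A_M(F)$, so $X_s$ is a torsor under $\Hom(X_*(A_M),\mathbb C^\times)$. The quotient $X_s/W_s(F)$ is a Bernstein component. It contains the cuspidal support of every irreducible representation that contains $\chi_s$, or the constituent of $\Gamma$ in the series $s$ \cite{MP}.

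For $\xi\in X_s$ we have $\ip{(\ind_M\xi)^x}{\Gamma}=1$. So we may identify generic representations with their cuspidal supports, which are the points of these components. Below, $y$ ranges over the hyperspecial points of $H$ in its apartment, that is, over the points at which $\Phi_s$ consists of roots of $\sG_y$.

\begin{prop}\label{prop:hecke}\leavevmode
\begin{enumerate}[(i)]
\item An irreducible representation contains $\chi_{s,y}$ at most once. If it contains $\chi_{s,y}$ and is tempered, then its cuspidal support is a unitary point of $X_s$.
\item Let $\xi\in X_s$ be unitary. Then $\ind_M\xi$ contains each $\chi_{s,y}$ once, and each of its constituents contains some $\chi_{s,y}$.
\item The zero set of $\mu$ in the unitary part of $X_s$ is a union of translates of subtori of codimension one. Each is fixed pointwise by a reflection in $W_s(F)$, and every reflection occurs.
\end{enumerate}
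\end{prop}

\begin{proof}
We recall why the block is equivalent to the Iwahori block of $H(F)$; compare \cite{SX}. By \cite[Theorem 7.12]{Mo} (see also \cite{AFMO}), the Hecke algebra of the type attached to $\bar\sigma$ has a basis indexed by $X_*(A_M)\rtimes W_s(F)$. This is the Iwahori--Weyl group of $H$. The algebra is the product of the Hecke algebra of an affine Coxeter group and a twisted group algebra of the group of elements of length zero.

The parameter at a wall is the ratio of the degrees of the two constituents induced from $\bar\sigma$ there. By the Jordan decomposition of characters \cite{Lu}, it is the parameter of $H$ at a wall of $H$, and is $1$ otherwise. The basis elements attached to dominant translations come from the commutative Hecke algebra of $M$. Their images generate the abelian group of elements of length zero, so the cocycle is trivial. We thus obtain the Iwahori--Hecke algebra of $H$.

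The resulting equivalence preserves temperedness and, up to a constant, Plancherel measure \cite{BHK}. By the remark about translations, it takes the representations $\ind_M\xi$ to the unramified principal series. The semisimple character $\chi_{s,y}$ corresponds to the index character of the finite Hecke algebra at $y$, so its multiplicity is the dimension of the space of $H(F)_y$-fixed vectors. Now (i) and (iii) are facts about spherical representations of $H(F)$ \cite{Mac}. Part (ii) says that each constituent of a unitary unramified principal series is spherical for some hyperspecial subgroup \cite{Ke,Mi}.
\end{proof}

\subsection{Elliptic characters}
The group $W_s(F)$ acts trivially on $A_H\subset A_M$, and it has no nonzero fixed vector in $\fa_M/\fa_H$. Let $\omega$ be a unitary character of $A_H(F)$ that agrees with $\theta$ on $A_H(\OK_F)$. The unitary $\xi\in X_s$ on which $A_H(F)$ acts by $\omega$ form a torsor under a compact connected torus. Its universal cover $V$ is a Euclidean space.

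By Proposition \ref{prop:hecke}(iii), the zeros of $\mu$ lift to the walls of an affine reflection group on $V$. This group has bounded alcoves, and its elements lift elements of $W_s(F)$. The centroids of the alcoves therefore all define the same point $\xi_s(\omega)$ of $X_s/W_s(F)$. We call such a point \emph{barycentric}. If $\Phi_s$ is empty, $\xi_s(\omega)$ is just the member of $X_s$ with central character $\omega$.

\begin{lem}\label{lem:bary}
Let $\Theta$ be an ordinary or twisted elliptic character. Suppose that some representation occurring in $\Theta_\xi$ contains some $\chi_{s,y}$. Then $\xi$ is barycentric, and it is fixed by an element $g$ as in \textup{(F2)}.
\end{lem}

\begin{proof}
By Proposition \ref{prop:hecke}(i), $\xi$ is unitary. A discrete series representation with unitary cuspidal support is supercuspidal. So by (F2), $\mu(\xi)\ne0$, and $\xi$ is fixed by an element $g$ with $\fa_M^g=\fa_G$. This element normalizes $W_s(F)$ and $A_H$, and it preserves $\mu$. It therefore lifts to an affine map of $V$ that preserves the walls and fixes a lift $v$ of $\xi$.

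The linear part of $g$ has no nonzero fixed vector in $\fa_M/\fa_H$, so $v$ is the only fixed point. But $v$ lies in the interior of an alcove. The map preserves that alcove and hence fixes its centroid.
\end{proof}

\begin{prop}\label{prop:stable}
Let $\Theta$ be a stable elliptic character of $G(F)$ with a central character. If $M\ne G$, then $\ip{\Theta_\xi^x}{\Delta_s}=0$ for all $\xi$.
\end{prop}

\begin{proof}
In Lemma \ref{lem:bary}, the element $g$ now represents an element of $W_s(F)$, which forces $A_H=A_G$. So at most one point $\xi$ contributes to any of the numbers $\ip{\Theta^y}{\Delta_{s,y}}$. These numbers are independent of $y$, by the statement following \eqref{eq:descent}. The sign relating $\Delta_{s,y}$ to $\chi_{s,y}$ is also independent of $y$.

By Proposition \ref{prop:hecke}(ii), all constituents of $\ind_M\xi$ therefore have the same coefficient in $\Theta$. Thus $\Theta_\xi$ is a multiple of $\ind_M\xi$. It is also elliptic, so it vanishes by (F2).
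\end{proof}

\section{Explicit base change}\label{sec:explicit}

Let $r$ be a class for $\sG(k)$, represented by $(T,\theta_r)$ with $T$ through $x$. Let $A$ be the largest $E$-split $F$-subtorus of $T$ on which all roots in $\Phi_r$ are trivial. Put $L=C_G(A)$ and $\fa=X_*(A)\otimes\mathbb R$. Over $E$, the group $L$ is a Levi subgroup of $G$, and $A$ is the torus called $A_H$ in \S\ref{sec:generic} for the class $\tilde r$. Call $r$ \emph{$\eps$-elliptic} if $\fa^\eps=\fa_G$.

For such an $r$, choose a chain \eqref{eq:chain} in $\fa$. Let $L_i$ be the centralizer of $\fa_i$ in $G$, and $2\rho_i$ the sum of its positive roots. Define an unramified character $\kappa$ of $A(E)$ by
\begin{equation}\label{eq:kappa}
\kappa(\lambda(\varpi_E))=\prod_{i=1}^m(-1)^{(f/d_i)\ip{2\rho_i-2\rho_{i-1}}{\lambda}},\qquad\lambda\in X_*(A).
\end{equation}
If $E/F$ is totally ramified, then $A=A_G$ and $\kappa=1$.

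Let $\sigma$ be a generic supercuspidal representation of $G(F)$ with unitary central character. It comes from a pair $(T,\theta)$ in some class $s$, with $T$ elliptic. Extend $\theta$ to $T(F)=A_G(F)T(\OK_F)$ using the central character of $\sigma$. Let $r=s^e$ be the class of $(T,\theta^e)$. It is $\eps$-elliptic because $T$ is elliptic, and $\tilde r$ is the class of the reduction of $\theta\circ N_{E/F}$. We define $\BC(\sigma)$ to be the generic representation of $G(E)$ with cuspidal support
\begin{equation}\label{eq:def}
\xi_{\tilde r}\bigl(\kappa\cdot(\theta\circ N_{E/F})|_{A(E)}\bigr).
\end{equation}

We extend this to nonunitary $\sigma$ by twisting with positive characters. If $\pi$ has cuspidal support $(M,\sigma)$, we let $\BC(\pi)$ be the generic constituent of the representation induced from the lift of $\sigma$ to $M(E)$. Independence of all choices will follow from the uniqueness in Theorem \ref{thm:main}.

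For example, let $G=\mathrm{GL}(2)$ and let $E/F$ be quadratic. If $E/F$ is unramified, then $A=T$ and $\kappa=(-1)^{\operatorname{ord}\det}$, which is the familiar rectifier. If $E/F$ is ramified and $\theta^2$ is Weyl-invariant, then $V$ is a line. The function $\mu$ vanishes at $\chi_1\otimes\chi_2$ when $\chi_1=\chi_2$, and the centroid is the point where $\chi_1/\chi_2$ is the unramified quadratic character.

\section{Compatibility of base change and character identities}\label{sec:proof}

\subsection{Twisted characters on parahoric subgroups}
Fix an $\eps$-elliptic class $r$, and keep the notation of \S\ref{sec:explicit}. Let $a=\lambda(\varpi_E)$ with $\lambda\in X_*(A)$. Since $\fa^\eps=\fa_G$, the element $a\eps$ fixes a point $y\in x+\fa$ modulo $\fa_G$. When $a=1$ we take $y=x$.

Let $\breve E$ and $\breve F$ be the completed maximal unramified extensions of $E$ and $F$, and let $\varsigma_E$ be the Frobenius of $\breve E/E$. Lift $\eps$ to an automorphism $\varsigma$ of $\breve E$ inducing Frobenius on $\breve F$. Then $\tau=\varsigma^f\varsigma_E^{-1}$ generates $\operatorname{Gal}(\breve E/\breve F)$. Put
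\[
\phi=a\varsigma,\qquad\phi_1=\varsigma_E,\qquad h=\phi^f\phi_1^{-1}\in A(E)\tau .
\]
These elements commute, they normalize the parahoric subgroup $\mathcal G=G(\breve E)_y$, and $h^e=N(a)$, where $N(a)=N_{E/F}(a)\in A(F)$. By our choice of $\varpi_E$, the $A(E)$-component of $h$ is the product of an element of $A_G(E)$ and an element of finite order prime to $p$. Similarly $N(a)$ is the product of an element of $A_G(F)$ and one of finite order prime to $p$.

On the reductive quotient $\sH$ of $\mathcal G$, the map $h$ is algebraic and is trivial on $\sL$. So \S\ref{sub:sign} applies. Write $\Delta_a$ for the function $\Sh^*\Delta_{r,h}$, regarded as a function on $G(E)_y\,a\eps$. Thus $\Delta_1=\Sh^*\Delta_r$.

\begin{prop}\label{prop:move}
Let $\tpi$ be an irreducible tempered representation of $G(E)$, extended to $G(E)\rtimes\langle\eps\rangle$, with cuspidal support $\xi$. Then
\[
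\ip{\tpi^y}{\Delta_a}=\kappa(a)\,\omega_\xi(a)\,\ip{\tpi^x}{\Delta_1},
\]
where $\omega_\xi$ is the character by which $A(E)$ acts on $\xi$ if $\xi$ lies in the component of $\tilde r$. For other $\xi$, both inner products vanish.
\end{prop}

\begin{proof}
The affine roots that are not constant on $x+\fa$ cut it into chambers $C$. Each parahoric subgroup $G(E)_C$ has reductive quotient $\sL(k_E)$. Let $e_C$ be the projection onto the $G(E)_{C+}$-fixed vectors of $\tpi$, and let $B_C$ be the $\rho_{\sL}$-isotypic part of its image.

For adjacent chambers, $e_{C'}\colon B_C\to B_{C'}$ is an isomorphism \cite{HoL}. So the $B_C$ are all zero or, by Proposition \ref{prop:hecke}(i), all irreducible. In the first case both inner products vanish. In the second, $\xi$ is a unitary point of the component of $\tilde r$. Moreover $e_Ce_{C'}$ acts on $B_C$ by a positive scalar for adjacent $C$ and $C'$, since $e_C$ and $e_{C'}$ are orthogonal projections.

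If $C'$ lies on a minimal gallery from $C$ to $C''$, the Iwahori factorization gives $e_{C''}e_{C'}e_C=e_{C''}e_C$. By induction on the length of a gallery, the maps $e_{C'}\colon B_C\to B_{C'}$ form a transitive system of isomorphisms up to positive scalars. This system is compatible with the actions of $a$ and $\eps$.

Choose a parabolic $E$-subgroup with Levi factor $L$ for which $a$ is a positive element. Projection to its Jacquet module identifies $B_C$ with the $\rho_{\sL}$-isotypic part of that module \cite{MP}. Under this identification, $e_C\,a$ becomes a positive multiple of the action of $a$, which is $\omega_\xi(a)$.

Now define $\beta_a$ by $e_C\,a\eps|_{B_C}=\beta_a\Phi_{\sL}$. We have shown that $\beta_a/|\beta_a|$ is independent of $C$ and equals $\omega_\xi(a)\beta_1/|\beta_1|$. Take for $C$ the chamber at $y$ determined by $\sP$. Proposition \ref{prop:sign} gives
\[
\ip{\tpi^y}{\Delta_a}=\eta(\sH)\,\omega_\xi(a)\,\beta_1/|\beta_1| .
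\]

It remains to see that $\eta(\sH)=\kappa(a)\eta(\sG)$. The group $\sL_i\subset\sH$, with Frobenius $\phi$, is a reductive quotient of an inner form of $L_i$. This is the inner form, over the totally ramified extension $\breve E^{\varsigma}$ of $F$, defined by the basic element $a$. By Kottwitz's formula \cite{K1}, the parity of its split rank differs from that of $L_i$ by $\ip{2\rho_i}{\lambda}$. Now compare with \eqref{eq:kappa}.
\end{proof}

Let $\Theta$ be a stable character with central character $\omega$. Suppose that $s^e=r$ and $\ip{\Theta^x}{\Delta_s}\neq0$. Represent $s$ by a pair $(T_w,\theta)$ with $w\in W_r$ and $\theta^e=\theta_r$. Then $\theta$ and $\omega$ together define a character $\theta_s$ of $A(F)=A_G(F)A(\OK_F)$. It depends only on $s$, because two choices are conjugate under $W_r$, which centralizes $A$.

\begin{prop}\label{prop:transfer}
We have
\[
\ip{(\Theta\circ N)^y}{\Delta_a}=\sum_{s^e=r}\theta_s(N(a))\,\ip{\Theta^x}{\Delta_s}.
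\]
\end{prop}

\begin{proof}
Apply \S\ref{sub:norm} to the finite-dimensional quotients of $\mathcal G$, and pass to the limit. We obtain a measure-preserving bijection from conjugacy classes in $\mathcal G^{\phi_1}\phi$ to those in $\mathcal G^\phi h$, compatible with $\Sh$ on $\sH$. If $\delta\phi$ corresponds to $\delta'h$, then $(\delta'h)^e$ is conjugate in $G(\breve E)$ to $(\delta\phi)^{ef}\phi_1^{-e}$, which is the norm of $\delta a$. So the left side is $\ip{\bar\varphi}{\Delta_{r,h}}$, where
\[
\varphi(\delta'h)=\Theta\bigl(c((\delta'h)^e)\bigr)
\]
and $\bar\varphi$ is the average of $\varphi$ over cosets of the pro-$p$ radical of $\mathcal G^\phi$.

Let $T'$ be one of the tori $T_w\subset L$ through $x$, with $w\in W_r$. Let $t\in T'(F)$ have finite order prime to $p$, and put $t_1=t^eN(a)$. The commuting semilinear automorphisms $th$ and $\phi$ define an $F$-structure $J$ on $C_G(t_1)^\circ$ over $\breve E$. Since they lie in $T'(\breve E)\tau$ and $T'(\breve E)\varsigma$, the group $J$ is an inner form of $C_G(t_1)^\circ$, and it contains $T'$ with its original $F$-structure.

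By tame descent \cite{PY}, $y$ gives a point in the building of $J$ through which $T'$ passes. The reductive quotient there is the connected centralizer of $th$ in $\sH$. The group $J(F)_{y+}$ is the group of fixed points of $th$ in the pro-$p$ radical of $\mathcal G^\phi$. The argument for \eqref{eq:descent} therefore gives
\[
({}^*R_{\sT'h}^{\sH h}\bar\varphi)(th)=\int_{J(F)}\Theta\bigl(c(u^et_1)\bigr)\,dq_{T',y}(u).
\]
By Lemma \ref{lem:green}, we may replace $u^e$ by $u$, and $(J,y)$ by $(C_G(t_1)^\circ,x)$. By \eqref{eq:descent}, the integral is then $\sum_\theta\ip{\Theta^x}{R_{\sT'}\theta}\,\theta(t_1)$, where $\theta$ is extended to $A_G(F)$ by $\omega$. Pairing with $\theta_r$ yields
\[
\ip{\bar\varphi}{R_{\sT'h}^{\sH h}\theta_r}=\sum_{\theta^e=\theta_r}\theta(N(a))\,\ip{\Theta^x}{R_{\sT'}\theta}.
\]

Finally, average over $w\in W_r$. In the dual torus, a class $s$ with $s^e=r$ has $|W_r|/|W_s|$ representatives whose $e$th power is $\theta_r$. Each is a character of $\sT_w(k)$ for exactly those $w$ in one coset of $W_s$ in $W_r$. So the terms belonging to $s$ add up to $\theta_s(N(a))\ip{\Theta^x}{\Delta_s}$.
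\end{proof}

\subsection{Groups with connected center}
For a virtual character $\Theta$, define two finite linear combinations of cuspidal supports:
\[
\gen(\Theta)=\sum_\xi\ip{\Theta_\xi^x}{\Gamma}\,[\xi],\qquad
\sph(\Theta)=\sum_\xi\sum_s\ip{\Theta_\xi^x}{\Delta_s}\,[\xi].
\]
For twisted characters, use $\Sh^*\Gamma$ and $\Sh^*\Delta_s$ instead. Then \eqref{eq:main} says that $\gen(\Theta\circ N)=\BC_*\gen(\Theta)$.

Let $\iota_M$ be the natural map from cuspidal supports for $M$ to those for $G$. Taking $G(F)_{x+}$-fixed vectors turns $\ind_M$ and $\res_M$ into Harish-Chandra induction and restriction \cite{MP}, and over $E$ it does so $\eps$-equivariantly. Together with \eqref{eq:dual}, this gives
\begin{gather}
\gen(\ind_M\Theta_M)=\iota_M\gen(\Theta_M),\label{eq:ind}\\
\sph(\Theta)=\sum_M(-1)^{a(M)}\iota_M\gen(\res_M\Theta).\label{eq:sph}
\end{gather}
The same formulas hold for twisted characters, with the same index set and signs.

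\begin{lem}\label{lem:unique}
For each generic $\pi$ there is a stable character $\Theta$ with $\gen(\Theta)=[\pi]$.
\end{lem}

\begin{proof}
By \eqref{eq:ind}, we may assume that $\pi$ is supercuspidal, attached to $(T,\theta)$. Let $\Theta$ be the sum of the characters attached to the rational classes in the stable class of $(T,\theta)$. This is the packet of \cite{DR}. Exactly one of these classes passes through $x$ \cite[\S2.2]{KV}, so $\gen(\Theta)=[\pi]$.

On the elliptic set, $\Theta$ is given by the orbital integrals of a sum of Deligne--Lusztig functions. By the main theorem of \cite{KV}, the transfer of this sum to a proper elliptic endoscopic group involves sums of nontrivial characters over the set of rational classes, and so vanishes. Thus $\Theta$ is stable on the elliptic set, and hence stable \cite{A2}.
\end{proof}

The lemma shows that a map satisfying \eqref{eq:main} is unique and has $\eps$-invariant values. With (F1) and \eqref{eq:ind}, it also shows that the last two assertions of the theorem follow from \eqref{eq:main}.

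\begin{proof}[Proof of Theorem \ref{thm:main} for connected center]
We argue by induction on the semisimple rank. The theorem holds for proper Levi subgroups, so $\BC$ is well defined on nonsupercuspidal representations. By (F1) and \eqref{eq:ind}, the identity holds for characters induced from stable characters of proper Levi subgroups. By (F3), we may therefore assume that $\Theta$ is stable and elliptic, with unitary central character. Put $\tTh=\Theta\circ N$. It is elliptic by (F4).

Apply \eqref{eq:sph} to $\Theta$ and to $\tTh$. By (F1) and induction, the terms with $M\ne G$ correspond under $\BC$. Hence
\[
\sph(\tTh)-\BC_*\sph(\Theta)=(-1)^{a(G)}\bigl(\gen(\tTh)-\BC_*\gen(\Theta)\bigr),
\]
and it suffices to show that the left side vanishes.

By Proposition \ref{prop:stable}, $\sph(\Theta)=\sum_\sigma n_\sigma[\sigma]$, with $\sigma$ generic and supercuspidal. By Lemmas \ref{lem:ss} and \ref{lem:bary}, $\sph(\tTh)=\sum_\xi n_\xi[\xi]$, with each $\xi$ a barycentric point in the component of some $\tilde r$.

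This class $r$ is $\eps$-elliptic. Indeed, the cuspidal support of $\rho_{\sL}$ is normalized by some element of $L(E)\eps$. The element $g$ of Lemma \ref{lem:bary} differs from that one by an element of $W_{\tilde r}(E)$, and so acts on $A$ as $\eps$ does. Thus $\fa^\eps\subset\fa_M^g=\fa_G$.

Fix an $\eps$-elliptic $r$. In the following sums, $\xi$ runs over the component of $\tilde r$, and $\sigma$ over the supercuspidal representations whose class $s$ satisfies $s^e=r$. For all $a=\lambda(\varpi_E)$, Propositions \ref{prop:move} and \ref{prop:transfer} and the definition \eqref{eq:def} give
\[
\sum_\xi n_\xi\,\omega_\xi(a)=\kappa(a)\sum_\sigma n_\sigma\,\theta_s(N(a))=\sum_\sigma n_\sigma\,\omega_{\BC(\sigma)}(a).
\]
A barycentric point of the component is determined by its character on the group of these $a$. By linear independence of characters, $\sph(\tTh)=\BC_*\sph(\Theta)$.
\end{proof}

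\subsection{Groups with arbitrary center}\label{sub:center}
Embed $G$ in an unramified group $G'$ with the same derived group and with connected center $Z'$. Our bound on $p$ gives $G'(F)_{x+}=G(F)_{x+}Z'(F)_{0+}$, and likewise over $E$.

Let $\pi'$ be an irreducible representation of $G'(F)$ whose central character has depth zero. The $\psi$-eigenvectors in $\pi'$ are then the same for $G$ as for $G'$. So the restriction of $\pi'$ to $G(F)$ has exactly one generic constituent if $\pi'$ is generic, and none otherwise. Every generic $\pi$ arises in this way, and $\pi'$ is unique up to twisting by a depth-zero character of $(G'/G)(F)$. We may therefore define $\BC(\pi)$ to be the generic constituent of the restriction of $\BC(\pi')$.

Let $\Theta$ be stable, with central character $\omega$. If $\omega$ is nontrivial on the central elements of $G(F)_{x+}$, then both sides of \eqref{eq:main} vanish. Otherwise, extend $\omega$ to a depth-zero character of $Z'(F)$. Extend $\Theta$ accordingly to $G(F)Z'(F)$, and then by zero to $G'(F)$. The result $\Theta'$ is a multiple of an induced character, and it is stable. Moreover $\Theta'\circ N$ restricts to $\Theta\circ N$. So \eqref{eq:main} for $G'$ implies it for $G$. Lemma \ref{lem:unique} passes to $G$ by restriction, and this completes the proof of Theorem \ref{thm:main}. \qed

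\subsection{Discrete series and the Bernstein center}
Transfers of test functions exist \cite{La}, and stable orbital integrals are determined by stable tempered characters \cite{A2}. So $\tilde\varphi$ and $\varphi$ match if and only if $(\Theta\circ N)(\tilde\varphi)=\Theta(\varphi)$ for all stable tempered $\Theta$.

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Let $\pi$ be a generic discrete series representation, and put $\tpi=\BC(\pi)$. Consider the right side of \eqref{eq:main} as a functional on elliptic characters with the central character of $\pi$. It is represented by a cuspidal function $\varphi$, by the trace Paley--Wiener theorem \cite{BDK}. By the Plancherel formula, $\varphi(1)$ is a nonempty sum of formal degrees, and so is positive.

Evaluation at $1$ is a stable distribution \cite{K3}. Hence $\Theta(\varphi)\ne0$ for some stable elliptic $\Theta$. By \eqref{eq:main}, $\tpi$ occurs in $\Theta\circ N$, and so it is tempered by (F4). Compatibility with induction now shows that $\BC$ preserves temperedness. It also shows that a tempered representation outside the discrete series cannot lift to the discrete series.

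For semisimple $G$ and tempered $\Theta$, the two sides of \eqref{eq:main} are therefore the traces of the two functions in the statement. So these functions match. The last assertion follows from the positivity of formal degrees, as above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fl}]
Since $\BC$ commutes with induction and with unramified twists, $\pi\mapsto\tilde z(\BC(\pi))$ is a regular function on each generic component. It therefore comes from an element $z$ of the Bernstein center. For stable $\Theta$, the theorem gives
\[
(\Theta\circ N)(\tilde z*\tilde\gamma)=\sum_{\tpi}m(\tpi,\Theta\circ N)\,\tilde z(\tpi)=\sum_\pi m(\pi,\Theta)\,z(\pi)=\Theta(z*\gamma).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFMO} J.~Adler, J.~Fintzen, M.~Mishra, K.~Ohara, \emph{Structure of Hecke algebras arising from types}, arXiv:2408.07801.
\bibitem{AL1} J.~Adler, J.~Lansky, \emph{Depth-zero base change for unramified $U(2,1)$}, J. Number Theory 114 (2005).
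\bibitem{AL2} J.~Adler, J.~Lansky, \emph{Depth-zero base change for ramified $U(2,1)$}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{AL3} J.~Adler, J.~Lansky, \emph{Lifting representations of finite reductive groups I}, Canad. J. Math. 66 (2014).
\bibitem{A1} J.~Arthur, \emph{On elliptic tempered characters}, Acta Math. 171 (1993).
\bibitem{A2} J.~Arthur, \emph{On local character relations}, Selecta Math. 2 (1996).
\bibitem{AC} J.~Arthur, L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, 1989.
\bibitem{BM} D.~Barbasch, A.~Moy, \emph{Local character expansions}, Ann. Sci. \'ENS 30 (1997).
\bibitem{BDK} J.~Bernstein, P.~Deligne, D.~Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986).
\bibitem{BR} C.~Bonnaf\'e, R.~Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003).
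\bibitem{BrM} M.~Brou\'e, J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, Progr. Math. 141, 1997.
\bibitem{BHK} C.~Bushnell, G.~Henniart, P.~Kutzko, \emph{Types and explicit Plancherel formul\ae\ for reductive $p$-adic groups}, Clay Math. Proc. 13, 2011.
\bibitem{Cl} L.~Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. 61 (1990).
\bibitem{CF} S.~Cotner, T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II}, arXiv:2609.16387.
\bibitem{DR} S.~DeBacker, M.~Reeder, \emph{Depth-zero supercuspidal $L$-packets and their stability}, Ann. of Math. 169 (2009).
\bibitem{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem{Di} F.~Digne, \emph{Descente de Shintani et restriction des scalaires}, J. London Math. Soc. 59 (1999).
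\bibitem{DM1} F.~Digne, J.~Michel, \emph{Representations of finite groups of Lie type}, Cambridge, 1991.
\bibitem{DM2} F.~Digne, J.~Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'ENS 27 (1994).
\bibitem{Gy} A.~Gyoja, \emph{Liftings of irreducible characters of finite reductive groups}, Osaka J. Math. 16 (1979).
\bibitem{Ha} T.~Haines, \emph{Base change for Bernstein centers of depth zero principal series blocks}, Ann. Sci. \'ENS 45 (2012).
\bibitem{HL} G.~Henniart, B.~Lemaire, \emph{Repr\'esentations des espaces tordus sur un groupe r\'eductif connexe $p$-adique}, Ast\'erisque 386 (2017).
\bibitem{HoL} R.~Howlett, G.~Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994).
\bibitem{Ji} W.~Jiang, \emph{Base change fundamental lemma for central elements in depth-zero Hecke algebras over local function fields}, arXiv:2607.10073.
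\bibitem{KV} D.~Kazhdan, Y.~Varshavsky, \emph{On endoscopic transfer of Deligne--Lusztig functions}, Duke Math. J. 161 (2012).
\bibitem{Ke} D.~Keys, \emph{Reducibility of unramified unitary principal series representations of $p$-adic groups and class-1 representations}, Math. Ann. 260 (1982).
\bibitem{K1} R.~Kottwitz, \emph{Sign changes in harmonic analysis on reductive groups}, Trans. Amer. Math. Soc. 278 (1983).
\bibitem{K2} R.~Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. 60 (1986).
\bibitem{K3} R.~Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).
\bibitem{La} J.-P.~Labesse, \emph{Cohomologie, stabilisation et changement de base}, Ast\'erisque 257 (1999).
\bibitem{Li} S.~Li, \emph{Base change fundamental lemma for Bernstein centers of principal series blocks}, arXiv:2602.12336.
\bibitem{Lu} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, 1984.
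\bibitem{Mac} I.~G.~Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971.
\bibitem{Mi} M.~Mishra, \emph{Structure of the unramified $L$-packet}, arXiv:1212.1439.
\bibitem{MW} C.~M\oe glin, J.-L.~Waldspurger, \emph{Stabilisation de la formule des traces tordue}, Progr. Math. 316--317, 2016.
\bibitem{Mok} C.~P.~Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).
\bibitem{Mo} L.~Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. 114 (1993).
\bibitem{MP} A.~Moy, G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).
\bibitem{PY} G.~Prasad, J.-K.~Yu, \emph{On finite group actions on reductive groups and buildings}, Invent. Math. 147 (2002).
\bibitem{Ro} J.~Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, 1990.
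\bibitem{SX} M.~Solleveld, Y.~Xu, \emph{Hecke algebras and local Langlands correspondence for non-singular depth-zero representations}, arXiv:2411.19846.
\bibitem{Wa} J.-L.~Waldspurger, \emph{La formule des traces locale tordue}, Mem. Amer. Math. Soc. 251 (2018).
\end{thebibliography}

\end{document}
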